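\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\title[K\"ahler--Ricci flow on spherical Fano manifolds]{Singularities of the K\"ahler--Ricci flow on spherical Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group and $M$ a $G$-spherical Fano manifold. We determine the singular set of the limit of the K\"ahler--Ricci flow on $M$. This gives a combinatorial criterion for the flow to be of Type I. If $G$ is simply laced or $M$ is a symmetric variety, we show that the flow is of Type I if and only if $M$ admits a K\"ahler--Ricci soliton. In general this equivalence can fail only through three kinds of spherical roots, of types $B_n$, $C_n$ and $G_2$. For each of them we construct a K-unstable Fano manifold with vanishing Futaki invariant on which the flow converges smoothly to a non-Einstein soliton.
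\end{abstract}
\maketitle

\section{Introduction}

On a Fano manifold $M$, the normalized K\"ahler--Ricci flow
\begin{equation}\label{flow}
\partial_t\omega(t)=-{\rm Ric}(\omega(t))+\omega(t),\qquad \omega(0)\in2\pi c_1(M),
\end{equation}
exists for all time \cite{Cao}. By the solution of the Hamilton--Tian conjecture \cite{TZ,CW,Ba}, it converges to a K\"ahler--Ricci soliton on a $\mathbb Q$-Fano variety $M_\infty$. This variety is obtained from $M$ by two algebraic degenerations and does not depend on $\omega(0)$ \cite{CSW,DS,HL,BLXZ}. The flow is of \emph{Type I} if its curvature stays bounded, and of \emph{Type II} otherwise. It is of Type I exactly when $M_\infty$ is smooth.

The general theory does not say when this happens. The first Type II examples are due to Li--Tian--Zhu \cite{LTZ}. They proved that on a Fano compactification of a semisimple group, the absence of a K\"ahler--Einstein metric forces Type II. Li--Li \cite{LL1} computed the first, ``semistable'', degeneration of group compactifications, and found $M_\infty$ for the two K-unstable compactifications of $SO_4(\mathbb C)$. Tian--Zhu \cite{TZh} studied the limit and the Type II question for compactifications of reductive groups. Miao--Tian \cite{MT} found Type II examples in dimension three.

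As observed in \cite{LL1}, the limit of a group compactification need not be a group compactification, but it is always spherical. For spherical varieties the semistable degeneration was computed in \cite{LL2}, and the existence of solitons was settled in \cite{De,LLW}. In this paper we answer the regularity question for this whole class.

Let $M$ be a $G$-spherical Fano manifold. Denote by $\Sigma$ its set of spherical roots, by $\mathcal V$ its valuation cone, and by $P$ the moment polytope of $-K_M$. Let $\kappa$ be the distinguished interior point of $P$ and $\pi(\lambda)d\lambda$ the Duistermaat--Heckman measure (see Section 2.2). The function
\begin{equation}\label{H}
H(v)=\log\frac{\int_Pe^{-\langle v,\lambda-\kappa\rangle}\pi\,d\lambda}{\int_P\pi\,d\lambda}
\end{equation}
has a unique minimizer $v_0$ on $\mathcal V$. The weighted barycenter
\begin{equation}\label{bar}
\mathbf b(v)=\frac{\int_P(\lambda-\kappa)e^{-\langle v,\lambda-\kappa\rangle}\pi\,d\lambda}{\int_Pe^{-\langle v,\lambda-\kappa\rangle}\pi\,d\lambda}
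\end{equation}
satisfies $\mathbf b(v_0)=\sum_{\gamma\in\Sigma}c_\gamma\gamma$ with all $c_\gamma\ge0$. We call $\gamma$ \emph{discarded} if $c_\gamma=0$. The limit $M_\infty$ is the degeneration of $M$ that forgets the discarded roots. This follows readily from the works just cited, and we include the argument as Proposition \ref{limit}.

For $\gamma\in\Sigma$ consider the possibly empty face
$$P_\gamma=\{\lambda\in P\mid(\gamma,\lambda)=0\}$$
of $P$, where $(\cdot,\cdot)$ is an inner product invariant under the Weyl group. Our first result describes the singular set of the limit.

\begin{theo}\label{thmA}
Let $M$ be a $G$-spherical Fano manifold. Then
$$\Sing(M_\infty)=\bigcup_{\gamma\ {\rm discarded}}Y_\gamma .$$
Here $Y_\gamma$ is empty if $P_\gamma=\emptyset$, and otherwise it is the irreducible $G$-stable subvariety with moment polytope $P_\gamma$. In particular, for any initial metric, \eqref{flow} is of Type I if and only if $P_\gamma=\emptyset$ for every discarded root $\gamma$.
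\end{theo}

We next ask which faces $P_\gamma$ can be empty. The Fano condition is very restrictive here. Write $\supp\gamma$ for the set of simple roots that occur in $\gamma$, and $J(\gamma)$ for the set of those among them that move a colour.

\begin{defi}\label{exc}
A spherical root $\gamma$ is \emph{exceptional} if it appears in the following table, where $\supp\gamma$ is numbered as in Bourbaki.
$$\begin{array}{l|l|l}
\supp\gamma&\gamma&J(\gamma)\\ \hline
B_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\{\alpha_1,\alpha_n\}\\
C_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\{\alpha_1,\alpha_2\}\\
G_2&\alpha_1+\alpha_2&\{\alpha_1,\alpha_2\}
\end{array}$$
\end{defi}

\begin{theo}\label{thmB}
Let $M$ be a $G$-spherical Fano manifold with no exceptional root. This holds if all simple factors of $G$ are of type $A$, $D$ or $E$, and it holds if $M$ is a symmetric variety. Then $\gamma\mapsto Y_\gamma$ is a bijection from the discarded roots to the irreducible components of $\Sing(M_\infty)$. The flow \eqref{flow} is of Type I if and only if $M$ admits a K\"ahler--Ricci soliton.
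\end{theo}

We also identify the transversal singularity along each component (Proposition \ref{transversal}). For group compactifications it is always a three-dimensional ordinary double point or its quotient by $\pm1$.

One might expect the equivalence in Theorem \ref{thmB} to hold for all spherical Fano manifolds. More generally, one might expect a K-unstable Fano manifold with vanishing Futaki invariant always to be of Type II, as in \cite{LTZ}. Both statements are false, and no row of the table can be omitted.

\begin{theo}\label{thmC}
For each root $\gamma$ in Definition \ref{exc} there is a Fano manifold $M$, spherical under a semisimple group and having $\gamma$ as a spherical root, such that:
\begin{itemize}
\item[(1)] $M$ is K-unstable, has vanishing Futaki invariant, and admits no K\"ahler--Ricci soliton;
\item[(2)] for any initial metric, \eqref{flow} is of Type I and converges in the Cheeger--Gromov sense to a non-Einstein soliton on a horospherical Fano manifold.
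\end{itemize}
For type $B_2$ one can take $\dim_{\mathbb C}M=7$.
\end{theo}

Smooth limits with a jump of complex structure are known near the Mukai--Umemura threefold \cite{Wan}. Those manifolds are K-semistable, so the jump occurs in the second degeneration. To our knowledge, Theorem \ref{thmC} gives the first Type I flows on Fano manifolds for which the \emph{first} degeneration changes the complex structure.

The proof of Theorem \ref{thmA} compares $M$ and $M_\infty$ through the affine local models attached to points of $P$. We take this point of view from the theory of multiplicity free Hamiltonian manifolds \cite{Kn2,Lo,CPV}, and Losev's uniqueness theorem \cite{Lo} is an essential input. The examples are obtained by twisting smooth degenerations of rank one varieties over a projective space. Some degenerations of this kind are known from rigidity problems \cite{PP,WW}. The twist is what makes them optimal.

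Section 2 collects the results that we quote. In Section 3 we identify $M_\infty$. Theorems \ref{thmA} and \ref{thmB} are proved in Sections 4 and 5. Section 6 treats group compactifications and proves Theorem \ref{thmC}.

\section{Preliminaries}

\subsection{The H-invariant and the two-step degeneration}
Let $X$ be a $\mathbb Q$-Fano variety and $R=\bigoplus_mR_m$, where $R_m=H^0(X,-mK_X)$ and $m$ runs over the multiples of a sufficiently divisible integer. A special $\mathbb R$-test configuration $\mathcal F$ is a finitely generated filtration of $R$ whose graded ring is the anticanonical ring of a $\mathbb Q$-Fano variety $X'$. We consider filtrations up to shift.

The grading by $\mathcal F$ induces a vector field $\xi$ on $X'$. Lift $\xi$ canonically to $-K_{X'}$, and let $\nu$ be the limiting distribution of its weights on $H^0(X',-mK_{X'})$ divided by $m$. The H-invariant is
$$H(\mathcal F)=\log\int_{\mathbb R}e^{-t}d\nu(t).$$
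K-stability of the pair $(X',\xi)$ means modified K-stability, with weight $e^{-t}$.

\begin{theo}\label{twostep}
Let $X$ be a $\mathbb Q$-Fano variety.
\begin{itemize}
\item[(1)] \cite{HL,BLXZ} A unique special $\mathbb R$-test configuration minimizes $H$. It is the only one whose central fibre $(X',\xi)$ is K-semistable.
\item[(2)] \cite{HL} The pair $(X',\xi)$ has a unique K-polystable $\xi$-equivariant special degeneration $(X'',\xi)$.
\item[(3)] \cite{TZ,CW,Ba,CSW,HL} If $X$ is smooth, then \eqref{flow} converges in the Gromov--Hausdorff sense to a K\"ahler--Ricci soliton on $(X'',\xi)$, for any initial metric. The convergence is smooth over the smooth locus of $X''$, and the flow is of Type I if and only if $X''$ is smooth.
\end{itemize}
\end{theo}

\subsection{Spherical varieties}
Our general reference is \cite{Ti}. Fix a Borel subgroup $B=TU$ of $G$, with simple roots $\Delta$. Write $V_\mu$ for the irreducible $G$-module of highest weight $\mu$. A normal $G$-variety $X$ is spherical if it has an open $B$-orbit.

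Let $\Lambda$ be the lattice of weights of $B$-eigenfunctions in $\mathbb C(X)$. A $B$-stable prime divisor $D$ defines $\rho(D)\in{\rm Hom}(\Lambda,\mathbb Z)$. It is a \emph{colour} if it is not $G$-stable. A simple root $\alpha$ \emph{moves} $D$ if the minimal parabolic subgroup of $\alpha$ does not preserve $D$. Let $\Delta^p$ be the set of simple roots that move no colour. These roots are orthogonal to $\Lambda$.

Let $\Phi_X^+$ be the set of positive roots outside the span of $\Delta^p$, and put
$$\kappa=\sum_{\alpha\in\Phi_X^+}\alpha,\qquad\pi(\lambda)=\prod_{\alpha\in\Phi^+_X}\langle\alpha^\vee,\lambda\rangle.$$
If $2\rho^p$ denotes the sum of the remaining positive roots, then
\begin{equation}\label{kappa}
\langle\alpha^\vee,\kappa\rangle=2-\langle\alpha^\vee,2\rho^p\rangle,\qquad\alpha\in\Delta.
\end{equation}
This number is $0$ for $\alpha\in\Delta^p$ and at least $2$ otherwise. We use the following standard facts.

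\smallskip
\noindent{\bf (S1)} \cite{Br2} The $G$-invariant valuations span the cone
$$\mathcal V=\{v\in{\rm Hom}(\Lambda,\mathbb R)\mid\langle v,\gamma\rangle\le0\ \text{for all }\gamma\in\Sigma\}.$$
The spherical roots $\gamma\in\Sigma$ are linearly independent primitive elements of $\Lambda$. They are non-negative combinations of simple roots, and $(\gamma,\gamma')\le0$ for $\gamma\ne\gamma'$.

\smallskip
\noindent{\bf (S2)} \cite{Br3,Lu,GH} There is a $B$-eigensection $s_\kappa$ of $-K_X$ of weight $\kappa$. Its divisor is $\sum a_DD$, with $a_D=1$ if $D$ is $G$-stable. A root $\alpha\in\Delta\setminus\Delta^p$ is of one of three types.
\begin{itemize}
\item[(a)] If $\alpha\in\Sigma$, it moves two colours $D^\pm$, with $\rho(D^+)+\rho(D^-)=\alpha^\vee|_\Lambda$ and $a_{D^\pm}=1$.
\item[(2a)] If $2\alpha\in\Sigma$, it moves one colour, with $\rho(D)=\frac12\alpha^\vee|_\Lambda$ and $a_D=1$.
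\item[(b)] Otherwise it moves one colour, with $\rho(D)=\alpha^\vee|_\Lambda$ and $a_D=\langle\alpha^\vee,\kappa\rangle$.
\end{itemize}
In the first two cases $\langle\alpha^\vee,\kappa\rangle=2$. If $D$ is of type (a) and $\gamma\in\Sigma$, then $\langle\rho(D),\gamma\rangle\le1$, with equality exactly when $\gamma$ is a simple root moving $D$.

\smallskip
\noindent{\bf (S3)} \cite{Br1} If $X$ is $\mathbb Q$-Fano, then $R_m=\bigoplus_{\mu\in mP\cap(m\kappa+\Lambda)}V_\mu$, where
\begin{equation}\label{P}
P=\{\lambda\in\kappa+\Lambda_{\mathbb R}\mid \ell_D(\lambda):=a_D+\langle\rho(D),\lambda-\kappa\rangle\ge0\ \text{for all }D\}.
\end{equation}
The polytope $P$ consists of dominant weights and contains $\kappa$ in its relative interior. For a colour of type (2a) or (b) moved by $\alpha$, the function $\ell_D$ is a positive multiple of $\langle\alpha^\vee,\cdot\rangle$. In type (a) we have $\ell_{D^+}+\ell_{D^-}=\langle\alpha^\vee,\cdot\rangle$.

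\smallskip
\noindent{\bf (S4)} \cite{Kn1,AB} In the coordinate ring of an affine spherical variety, call $\mu+\mu'-\nu$ a \emph{tail} if $V_\nu\subset V_\mu\cdot V_{\mu'}$. The convex cone generated by the tails equals the cone generated by the spherical roots. Applied to the affine cone over $X$, this shows that the tails of $R$, or of any Veronese subring of $R$, generate $\cone(\Sigma)$.

\smallskip
\noindent{\bf (S5)} \cite{Ak}, \cite[Table 1]{Was}, \cite{Lu} The possible pairs $(\gamma,J(\gamma))$, where $J(\gamma)=\supp\gamma\setminus\Delta^p$, are those of the wonderful varieties of rank one. By their classification, one of the following holds:
\begin{itemize}
\item[(i)] $J(\gamma)$ has one element;
\item[(ii)] $\supp\gamma=J(\gamma)=\{\alpha,\alpha'\}$ is of type $A_1\times A_1$, and $\gamma$ is proportional to $\alpha+\alpha'$;
\item[(iii)] $\supp\gamma$ is of type $A_n$ with $n\ge2$, $\gamma=\alpha_1+\dots+\alpha_n$ and $J(\gamma)=\{\alpha_1,\alpha_n\}$;
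\item[(iv)] $\gamma$ is exceptional.
\end{itemize}

For $v\in\mathcal V\cap(-\mathcal V)$, the numbers $\langle v,\mu-m\kappa\rangle$ define a grading of $R$, and hence a vector field $\xi_v$. These fields span the Lie algebra of ${\rm Aut}_G(X)$.

\begin{theo}[\cite{De,LLW}]\label{barycenter}
Let $X$ be a $\mathbb Q$-Fano spherical variety and $v\in\mathcal V\cap(-\mathcal V)$. Then $(X,\xi_v)$ is K-polystable if and only if $\mathbf b(v)\in\sum_{\gamma\in\Sigma}\mathbb R_{>0}\gamma$. When $\Sigma=\emptyset$, this means $\mathbf b(v)=0$. If $X$ is smooth, it admits a K\"ahler--Ricci soliton if and only if such a $v$ exists.
\end{theo}

\begin{theo}[\cite{Lo}]\label{losev}
Two smooth affine spherical varieties of a connected reductive group are equivariantly isomorphic if their coordinate rings have the same highest weights.
\end{theo}

\section{Equivariant degenerations and the limit of the flow}

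Let $X$ be a $\mathbb Q$-Fano spherical variety. For $I\subset\Sigma$ let $R^I$ be the graded $G$-module $R$ with the following product: in $V_\mu\cdot V_{\mu'}$, keep only the components $V_\nu$ with $\mu+\mu'-\nu\in\cone(I)$.

For $v\in\mathcal V$ let $\mathcal F_v$ be the filtration that gives $V_\mu\subset R_m$ the weight $\langle v,\mu-m\kappa\rangle$. By (S4) it is multiplicative, and
\begin{equation}\label{gr}
{\rm Gr}(\mathcal F_v)=R^{I(v)},\qquad I(v)=\{\gamma\in\Sigma\mid\langle v,\gamma\rangle=0\}.
\end{equation}
Every $I\subset\Sigma$ equals $I(v)$ for some integral $v\in\mathcal V$. The algebras $R^I$ and $R$ have the same $U$-invariants, so $R^I$ is a finitely generated normal domain \cite{Po}. Thus
$$X_I:=\Proj R^I$$
is spherical, with the same $\Lambda$, $\Delta^p$ and $P$ as $X$. By (S4) its set of spherical roots is $I$.

\begin{lem}\label{special}
For $v\in\mathcal V$, the filtration $\mathcal F_v$ is a special $\mathbb R$-test configuration. The canonical lift of its vector field has weight $\langle v,\mu-m\kappa\rangle$ on $V_\mu\subset R_m^{I(v)}$. Its H-invariant is the number $H(v)$ in \eqref{H}.
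\end{lem}

\begin{proof}
First let $v$ be integral. The Rees construction gives the special test configuration $z:\mathcal X\to\mathbb C$ of \cite[Theorem 3.30]{De}. It is a $G\times\mathbb C^*$-spherical variety containing $X\times\mathbb C^*$. By (S2) for $\mathcal X$, the section $s_\kappa\wedge z\partial_z$ vanishes to order one along the central fibre. So $s_\kappa$ extends to a $\mathbb C^*$-invariant section of $-K_{\mathcal X/\mathbb C}$ which is not identically zero on that fibre. Hence $s_\kappa$ has weight zero for the canonical lift, as claimed.

For real $v$, the graded ring \eqref{gr} depends only on the face of $\mathcal V$ that contains $v$ in its relative interior. The assertion on weights therefore follows by linearity. The formula for the H-invariant follows from (S3) and Weyl's dimension formula.
\end{proof}

The function $H$ is strictly convex, and it is proper because $\kappa$ is interior to $P$. Its differential at $v$ is $-\mathbf b(v)$. So its minimizer $v_0$ on $\mathcal V$ is characterized by the conditions $\langle w,\mathbf b(v_0)\rangle\le0$ for all $w\in\mathcal V$ and $\langle v_0,\mathbf b(v_0)\rangle=0$. Equivalently,
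\begin{equation}\label{kkt}
\mathbf b(v_0)=\sum_{\gamma\in\Sigma}c_\gamma\gamma,\qquad c_\gamma\ge0,\qquad c_\gamma\langle v_0,\gamma\rangle=0.
\end{equation}

\begin{prop}\label{limit}
Let $M$ be a spherical Fano manifold and $I=\{\gamma\in\Sigma\mid c_\gamma>0\}$. Then $M_\infty=M_I$, with soliton field $\xi_{v_0}$. Moreover, $M$ admits a K\"ahler--Ricci soliton if and only if $I=\Sigma$.
\end{prop}

\begin{proof}
For the first degeneration we argue as in \cite{LL1,LL2}. By uniqueness, the minimizer in Theorem \ref{twostep} (1) is $G$-invariant. It therefore assigns a weight to each $V_\mu\subset R_m$. Its graded ring is a domain, so this weight is additive in $(m,\mu)$. After a shift it has the form $\langle v,\mu-m\kappa\rangle$. Multiplicativity and (S4) give $v\in\mathcal V$, and Lemma \ref{special} gives $v=v_0$. Thus the first central fibre is $(M_{I(v_0)},\xi_{v_0})$.

By \eqref{kkt} we have $I\subset I(v_0)$. Applying Lemma \ref{special} to $M_{I(v_0)}$, we obtain a $\xi_{v_0}$-equivariant special degeneration of it to $M_I$. Since $M_I$ has the same $P$, $\kappa$ and $\pi$ as $M$, Theorem \ref{barycenter} shows that $(M_I,\xi_{v_0})$ is K-polystable. Hence $M_\infty=M_I$ by Theorem \ref{twostep}.

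If $I=\Sigma$, then $M=M_\infty$ admits a soliton. Conversely, if $M$ admits a soliton, the element $v$ of Theorem \ref{barycenter} satisfies \eqref{kkt} with all coefficients positive. Then $v=v_0$ and $I=\Sigma$.
\end{proof}

\section{The singular set of the limit}

In this section $M$ is a spherical Fano manifold and $I\subset\Sigma$ is arbitrary.

\subsection{Local models}
Let $\lambda\in P$ be a rational point, and put
$$\Delta_\lambda=\{\alpha\in\Delta\mid\langle\alpha^\vee,\lambda\rangle=0\},\qquad\Sigma_\lambda=\{\gamma\in\Sigma\mid\supp\gamma\subset\Delta_\lambda\}.$$
Since $\lambda$ is dominant,
\begin{equation}\label{iff}
\gamma\in\Sigma_\lambda\iff\lambda\in P_\gamma.
\end{equation}
Choose $m>0$ with $m(\lambda-\kappa)\in\Lambda$, and a highest weight vector $s\in V_{m\lambda}\subset R_m$. The stabilizer of the line $\mathbb Cs$ is a parabolic subgroup $Q=LQ^u$, whose Levi factor $L$ has simple roots $\Delta_\lambda$.

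The local structure theorem \cite{BLV} gives a $Q$-equivariant isomorphism
\begin{equation}\label{lst}
\{s\neq0\}\cap M_I\cong Q^u\times Z_I,
\end{equation}
where $Z_I$ is an $L$-stable closed subvariety of this affine open set. Its coordinate ring is
$$\mathbb C[Z_I]=\bigcup_{k\ge0}\,(R^I_{km})^{Q^u}/s^k.$$
Now $W_\mu:=V_\mu^{Q^u}$ is the irreducible $L$-module of highest weight $\mu$. So by (S3),
\begin{equation}\label{monoid}
\mathbb C[Z_I]=\bigoplus_{x\in\Gamma_\lambda}W_x,\qquad\Gamma_\lambda=\Lambda\cap\mathbb R_{\ge0}(P-\lambda).
\end{equation}
Thus $Z_I$ is an affine spherical $L$-variety whose highest weights do not depend on $I$. The variety $Z_\Sigma$ is smooth because $M_\Sigma=M$.

\begin{lem}\label{tails}
The tails of $\mathbb C[Z_I]$ generate $\cone(I\cap\Sigma_\lambda)$.
\end{lem}

\begin{proof}
Choose a cocharacter $\chi$ of $T$ that vanishes on $\Delta_\lambda$ and is positive on $\Delta\setminus\Delta_\lambda$. The highest $\chi$-weight of $V_\mu$ is $\langle\chi,\mu\rangle$, and its weight space is $W_\mu$.

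Consider the subspace of $\chi$-weight $\langle\chi,\mu+\mu'\rangle$ in the product $V_\mu\cdot V_{\mu'}\subset R^I$. On the one hand, it is $W_\mu\cdot W_{\mu'}$. On the other hand, it is the sum of the $W_\nu$ such that $V_\nu\subset V_\mu\cdot V_{\mu'}$ and $\langle\chi,\mu+\mu'-\nu\rangle=0$.

So the tails of $\mathbb C[Z_I]$ are exactly the tails of $\bigoplus_kR^I_{km}$ on which $\chi$ vanishes. Since $\chi\ge0$ on $\cone(I)$, (S4) shows that they generate the face $\cone(I)\cap\chi^\perp=\cone(I\cap\Sigma_\lambda)$.
\end{proof}

\begin{prop}\label{smooth}
The variety $Z_I$ is smooth if and only if $\Sigma_\lambda\subset I$.
\end{prop}

\begin{proof}
Suppose that $\Sigma_\lambda\subset I$. By Lemma \ref{tails}, all tails of $\mathbb C[Z_\Sigma]$ lie in $\cone(I)$. Passing from $R$ to $R^I$ therefore does not change the product on \eqref{monoid}. So $Z_I\cong Z_\Sigma$ is smooth.

Conversely, suppose that $Z_I$ is smooth. By \eqref{monoid} and Theorem \ref{losev}, it is $L$-equivariantly isomorphic to $Z_\Sigma$. The two coordinate rings then have the same tails, and Lemma \ref{tails} gives $I\cap\Sigma_\lambda=\Sigma_\lambda$.
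\end{proof}

\subsection{Singular orbits}
Let $Y\subset M_I$ be an irreducible $G$-stable closed subvariety. The $U$-invariants of its homogeneous ideal form a $T$-stable homogeneous prime ideal of the semigroup algebra $R^U$. So there is a face $P_Y$ of $P$, the moment polytope of $Y$, such that the ideal of $Y$ in degree $m$ is $\bigoplus_{\mu\notin mP_Y}V_\mu$. In particular, $Y\subset Y'$ if and only if $P_Y\subset P_{Y'}$.

\begin{lem}\label{orbit}
We have $Y\subset\Sing(M_I)$ if and only if $P_Y\subset P_\gamma$ for some $\gamma\in\Sigma\setminus I$.
\end{lem}

\begin{proof}
Let $O$ be the open $G$-orbit in $Y$. Use \eqref{lst} at a rational point $\lambda$ in the relative interior of $P_Y$. The section $s$ does not vanish identically on $Y$. It does vanish on each component of $Y\setminus O$, because the moment polytope of such a component is a proper face of $P_Y$.

Hence $Y\cap Z_I$ is a non-empty closed $L$-stable subset of $Z_I$ contained in $O$. An affine spherical variety has a unique closed orbit, so the closed orbit of $Z_I$ lies in $O$. This closed orbit also lies in $\Sing(Z_I)$ whenever that set is non-empty. Therefore $O\subset\Sing(M_I)$ if and only if $Z_I$ is singular.

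By Proposition \ref{smooth} and \eqref{iff}, this happens exactly when $\lambda\in P_\gamma$ for some $\gamma\notin I$. As $P_\gamma$ is a face of $P$, it contains $\lambda$ if and only if it contains $P_Y$.
\end{proof}

\begin{lem}\label{Ygamma}
If $\gamma\in\Sigma\setminus I$ and $P_\gamma\ne\emptyset$, then $P_\gamma$ is the moment polytope of an irreducible $G$-stable subvariety $Y_\gamma\subset M_I$.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset R^I$ be the sum of the $V_\mu$ with $(\gamma,\mu)>0$. If $V_\nu\subset V_\mu\cdot V_{\mu'}$ in $R^I$, then $\nu=\mu+\mu'-\tau$ with $\tau\in\cone(I)$. By (S1) we have $(\gamma,\tau)\le0$, and $(\gamma,\mu')\ge0$ since $\mu'$ is dominant. So $(\gamma,\nu)\ge(\gamma,\mu)$, and $\mathfrak p$ is an ideal.

The algebra $(R^I/\mathfrak p)^U$ is the semigroup algebra of the face $P_\gamma$, which is a domain. Hence $R^I/\mathfrak p$ is a domain \cite{Po}, and we take $Y_\gamma=\Proj(R^I/\mathfrak p)$.
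\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{limit}, $M_\infty=M_I$, where $\Sigma\setminus I$ is the set of discarded roots. Every component of $\Sing(M_I)$ is $G$-stable. Lemmas \ref{orbit} and \ref{Ygamma} therefore give $\Sing(M_I)=\bigcup_{\gamma\notin I}Y_\gamma$. The last assertion follows from Theorem \ref{twostep} (3).
\end{proof}

\section{Walls of the moment polytope and the type of the flow}

We now use the special position of $\kappa$ in the anticanonical polytope. Starting from $\kappa$ and moving in the direction $-\gamma$, one meets all the Weyl walls of $J(\gamma)$ at the same moment, unless $\gamma$ is exceptional.

\begin{prop}\label{wall}
Let $M$ be a spherical Fano manifold and $\gamma\in\Sigma$ a non-exceptional root. There is a rational $\tau>0$ such that $\lambda=\kappa-\tau\gamma$ lies in the relative interior of $P_\gamma$. At this point,
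$$\Delta_\lambda=\supp\gamma\cup\Delta^p,\qquad\Sigma_\lambda=\{\gamma\},$$
and $\ell_D(\lambda)=0$ only for colours $D$ moved by $J(\gamma)$.
\end{prop}

\begin{proof}
\emph{Step 1: The choice of $\tau$.} We claim that the numbers $\langle\alpha^\vee,\gamma\rangle$ and $\langle\alpha^\vee,\kappa\rangle$ do not depend on $\alpha\in J(\gamma)$. This is trivial in case (i) of (S5).

In cases (ii) and (iii), an automorphism of the Dynkin diagram of $\supp\gamma$ fixes $\gamma$, preserves $\Delta^p\cap\supp\gamma$, and exchanges the two elements of $J(\gamma)$. This proves the claim for $\gamma$. A root in $\Delta^p\setminus\supp\gamma$ is orthogonal to $\gamma$, so it is not adjacent to $\supp\gamma$. Thus, for $\alpha\in J(\gamma)$, the right side of \eqref{kappa} depends only on $\Delta^p\cap\supp\gamma$. This proves the claim for $\kappa$.

Since $(\gamma,\gamma)>0$ and $\Delta^p$ is orthogonal to $\gamma$, the common value of $\langle\alpha^\vee,\gamma\rangle$ is positive. Put
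$$\tau=\frac{\langle\alpha^\vee,\kappa\rangle}{\langle\alpha^\vee,\gamma\rangle},\qquad\alpha\in J(\gamma).$$
Then $\lambda$ is orthogonal to $\supp\gamma\cup\Delta^p$. Any other simple root $\beta$ has $\langle\beta^\vee,\gamma\rangle\le0$, so $\langle\beta^\vee,\lambda\rangle\ge\langle\beta^\vee,\kappa\rangle>0$. This determines $\Delta_\lambda$.

\emph{Step 2: The inequalities \eqref{P}.} There are four cases.
\begin{itemize}
\item If $D$ is $G$-stable, then $\langle\rho(D),\gamma\rangle\le0$ by (S1), so $\ell_D(\lambda)\ge1$.
\item If $D$ is of type (a) and $\gamma$ is not a simple root moving $D$, then the integer $\langle\rho(D),\gamma\rangle$ is non-positive by (S2). Again $\ell_D(\lambda)\ge1$.
\item If $\gamma=\alpha$ is a simple root, moving $D^\pm$, then $\tau=1$ and $\ell_{D^\pm}(\lambda)=0$. Both functions vanish on all of $P_\gamma$, since they are non-negative on $P$ and their sum is $\langle\alpha^\vee,\cdot\rangle$.
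\item If $D$ is of type (2a) or (b), moved by $\alpha$, then $\ell_D(\lambda)\ge0$ by Step 1. Equality forces $\alpha\in J(\gamma)$, and then $\ell_D$ vanishes on all of $P_\gamma$.
\end{itemize}
So $\lambda\in P_\gamma$, and every inequality that is an equality at $\lambda$ is an equality on $P_\gamma$. Hence $\lambda$ is in the relative interior of $P_\gamma$.

\emph{Step 3: The roots at $\lambda$.} Let $\gamma'=\sum n_\alpha\alpha\in\Sigma_\lambda$. Then $J(\gamma')$ is a non-empty subset of $J(\gamma)$. By Step 1,
$$(\gamma',\gamma)=\sum_{\alpha\in J(\gamma')}n_\alpha(\alpha,\gamma)>0.$$
So $\gamma'=\gamma$ by (S1).
\end{proof}

For a non-exceptional root $\gamma$, let $\lambda$ be this point. Let $\Gamma_\lambda^\times$ be the group of invertible elements of $\Gamma_\lambda$. It is a direct summand of $\Lambda$, so we may write $\Gamma_\lambda=\Gamma_\lambda^\times\oplus\Gamma_\gamma$. The monoid $\Gamma_\gamma$ has rank ${\rm codim}_PP_\gamma$. Define the horospherical cone
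$$C_\gamma=\Spec\bigoplus_{x\in\Gamma_\gamma}W_x,$$
with the Cartan product $W_x\cdot W_y=W_{x+y}$.

\begin{prop}\label{transversal}
Let $\gamma$ be a discarded, non-exceptional root. Then $Y_\gamma$ is an irreducible component of $\Sing(M_\infty)$, and it is not contained in $Y_{\gamma'}$ for $\gamma'\ne\gamma$. Zariski locally at a general point of $Y_\gamma$, the variety $M_\infty$ is the product of a smooth variety and $C_\gamma$, with $Y_\gamma$ corresponding to the vertex.
\end{prop}

\begin{proof}
By Proposition \ref{wall} and \eqref{iff}, the point $\lambda$ lies in $P_\gamma$ and in no other $P_{\gamma'}$. With Theorem \ref{thmA} this proves the first assertion.

Since $I\cap\Sigma_\lambda=\emptyset$, Lemma \ref{tails} shows that \eqref{monoid} is a grading of $\mathbb C[Z_I]$ by $\Gamma_\lambda$. Therefore
$$Z_I\cong\Spec\mathbb C[\Gamma_\lambda^\times]\times C_\gamma.$$
By the proof of Lemma \ref{Ygamma}, the ideal of $Y_\gamma\cap Z_I$ is the sum of the $W_x$ with $(\gamma,x)>0$. Since $\lambda$ is in the relative interior of $P_\gamma$, these are exactly the $x\notin\Gamma_\lambda^\times$. Now apply \eqref{lst}.
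\end{proof}

When $P_\gamma$ is a facet, $C_\gamma$ is the affine cone over the flag variety of type $(\supp\gamma,J(\gamma))$ with respect to an ample line bundle.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $M$ has no exceptional root. Theorem \ref{thmA} and Proposition \ref{transversal} give the bijection. So the flow is of Type I if and only if no root is discarded. By Proposition \ref{limit}, this is equivalent to the existence of a soliton on $M$.

It remains to check the two sufficient conditions. The support of an exceptional root contains a multiple bond, so no such root occurs if $G$ is simply laced.

Let $M$ be symmetric, with involution $\sigma$. We recall its structure from \cite[Section 26]{Ti}. For a suitable choice of $T\subset B$, each spherical root $\gamma$ is proportional to $\alpha-\sigma\alpha$ for some $\alpha\in\Delta\setminus\Delta^p$. Moreover, $-\sigma\alpha$ is the sum of a root $\bar\alpha\in\Delta\setminus\Delta^p$ and a combination of roots in $\Delta^p$. Thus $J(\gamma)=\{\alpha,\bar\alpha\}$. Taking the inner product to be $\sigma$-invariant, we get
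$$(\gamma,\bar\alpha)=(\gamma,-\sigma\alpha)=(\gamma,\alpha).$$
For an exceptional root, however, one element of $J(\gamma)$ pairs positively with $\gamma$ and the other does not. So $\gamma$ is not exceptional.
\end{proof}

\section{Applications}

\subsection{Group compactifications}
Let $M$ be a Fano compactification of a connected reductive group $G_0$, so that $G=G_0\times G_0$. Then $\Lambda$ is the character lattice of a maximal torus of $G_0$. The spherical roots correspond to the simple roots $\alpha$ of $G_0$. They are of type (ii) in (S5), each with a single colour.

The monoid $\Gamma_\gamma$ is therefore generated by one element $x$. Since $\alpha\in\Lambda$, we have $\langle\alpha^\vee,x\rangle=1$ if $\langle\alpha^\vee,\Lambda\rangle=\mathbb Z$, and $\langle\alpha^\vee,x\rangle=2$ otherwise. So $C_\gamma$ is the cone over $\mathbb P^1\times\mathbb P^1$ with respect to $\mathcal O(1,1)$ or $\mathcal O(2,2)$.

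\begin{coro}
Let $M$ be a smooth Fano group compactification. Then $\Sing(M_\infty)$ has one component for each discarded simple root, and each component has codimension three. The generic transversal singularity is an ordinary double point if $\langle\alpha^\vee,\Lambda\rangle=\mathbb Z$, and its quotient by $\pm1$ otherwise.
\end{coro}

According to the computations in \cite[Section 6]{LL1}, the two K-unstable compactifications of $SO_4(\mathbb C)$ discard one and two roots respectively. Their limits are thus singular along one and two irreducible threefolds, with ordinary double points as generic transversal singularities.

\subsection{Type I flows without a soliton}
Fix a row of Definition \ref{exc}. Let $G$ be a simple group of that type, and let $F$ be the wonderful $G$-variety of rank one with these data $(\gamma,J(\gamma))$ \cite{Ak,Was}. Write $J(\gamma)=\{\alpha_+,\alpha_-\}$, where
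$$\langle\alpha_+^\vee,\gamma\rangle=1,\qquad\langle\alpha_-^\vee,\gamma\rangle=-\epsilon.$$
Here $\epsilon=0$ in types $B_n$ and $C_n$, and $\epsilon=1$ in type $G_2$. Put $a_\pm=\langle\alpha_\pm^\vee,\kappa\rangle\ge2$.

\begin{lem}\label{rankone}
The manifold $F$ is Fano, with moment polytope
$$P=\{\kappa-\theta\gamma\mid-1\le\theta\le a_+\}.$$
Its horospherical degeneration $F_\emptyset$ is smooth.
\end{lem}

\begin{proof}
We have $\Lambda=\mathbb Z\gamma$. The $B$-stable prime divisors of $F$ are two colours $D_\pm$ of type (b) and one $G$-stable divisor $D$, with $\langle\rho(D),\gamma\rangle=-1$. The eigenfunction of weight $\gamma$ gives $D\sim D_+-\epsilon D_-$. By (S2),
$$-K_F\sim(a_++1)D_++(a_--\epsilon)D_-.$$
On a wonderful variety, a combination of all colours with positive coefficients is ample \cite{Br1}. So $F$ is Fano.

At the point $\kappa-\theta\gamma$ we have
$$\ell_D=1+\theta,\qquad\ell_{D_+}=a_+-\theta,\qquad\ell_{D_-}=a_-+\epsilon\theta.$$
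This gives $P$, and it shows that $\langle\alpha_-^\vee,\cdot\rangle=\ell_{D_-}\ge1$ on $P$. Hence $P_\gamma=\emptyset$, and $F_\emptyset$ is smooth by Lemma \ref{orbit}.
\end{proof}

Define $v$ by $\langle v,\gamma\rangle=-1$, and let $z:\mathcal X\to\mathbb C$ be the test configuration of $\mathcal F_v$. It is a smooth family with central fibre $F_\emptyset$.

Fix integers $1\le j\le b$. Let $\mathbb C^*$ act on $(\mathbb C^{b+1}\setminus0)\times\mathcal X$ by scalars on the first factor and by the $j$-th power of the given action on the second. Thus the coordinates $u_0,\dots,u_b$ have degree $1$, and $z$ has degree $j$. The quotient is a smooth projective family over the total space of $\mathcal O_{\mathbb P^b}(j)$.

For a form $f$ of degree $j$, restrict this family to the graph of $f$:
$$M(f)=\{(u,p)\in(\mathbb C^{b+1}\setminus0)\times\mathcal X\mid z(p)=f(u)\}/\mathbb C^*.$$
This is a projective manifold, smooth over $\mathbb P^b$. Over $\{f\ne0\}$ it is the product with $F$, and over $\{f=0\}$ its fibres are $F_\emptyset$.

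\begin{prop}\label{twist}
Every $M(f)$ is Fano, and $M(0)$ is horospherical under $G\times SL_{b+1}$. Suppose that
\begin{equation}\label{sign}
\int_{-1}^{a_+}\theta\,(b+1+j\theta)^b\,\pi(\kappa-\theta\gamma)\,d\theta>0.
\end{equation}
Then for every $f\ne0$ the manifold $M(f)$ is K-unstable, and the flow on it converges to a non-Einstein soliton on $M(0)$.
\end{prop}

\begin{proof}
The manifold $M(0)$ is an $F_\emptyset$-bundle over $\mathbb P^b$. Its anticanonical bundle is the relative one twisted by $\mathcal O(b+1)$. By Lemma \ref{special}, the summand $V_{m\kappa-k\gamma}$ of $H^0(F_\emptyset,-mK_{F_\emptyset})$ is the restriction of $z^{-k}V_{m\kappa-k\gamma}$, and it has degree $-jk$. So the direct image of $-mK_{M(0)}$ on $\mathbb P^b$ is
\begin{equation}\label{image}
\bigoplus_{-m\le k\le ma_+}V_{m\kappa-k\gamma}\otimes\mathcal O\big(m(b+1)+jk\big).
\end{equation}
Since $j\le b$, this is a sum of ample line bundles. As $-mK_{M(0)}$ is relatively very ample for large $m$, the manifold $M(0)$ is Fano.

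The $\mathbb C^*$-action on $\mathcal X$ identifies the manifolds $M(tf)$ for $t\neq0$. By openness of ampleness, they are Fano too. So $\{M(tf)\}_{t\in\mathbb C}$ is a special test configuration $\mathcal G$ of $M(f)$, with central fibre $M(0)$. On its total space $z=tf$, so $z^{-k}=t^{-k}f^{-k}$. Hence $\mathcal G$ gives weight $k$ to the sections of the $k$-th summand in \eqref{image}, and by Lemma \ref{special} these are the weights of the canonical lift.

By \eqref{image}, the anticanonical ring of $M(0)$ is multiplicity free under $G\times SL_{b+1}$ and has no non-zero tails. So $M(0)$ is horospherical of rank one. In the coordinate $\theta=k/m$, its distinguished point is $\theta=0$, and its Duistermaat--Heckman measure is proportional to
$$d\nu=(b+1+j\theta)^b\,\pi(\kappa-\theta\gamma)\,d\theta.$$

The function $\eta\mapsto\int\theta e^{-\eta\theta}d\nu$ is strictly decreasing and has a unique zero $\eta_0$. Condition \eqref{sign} says that $\eta_0>0$. We may therefore rescale $\mathcal G$ by $\eta_0$ and obtain a special $\mathbb R$-test configuration. Its central fibre is K-polystable by Theorem \ref{barycenter}.

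By Theorem \ref{twostep}, this configuration minimizes $H$, and the limit of the flow is $M(0)$ with a non-zero soliton field. Since the minimizer is not the trivial configuration, Theorem \ref{twostep} (1) also shows that $M(f)$ is not K-semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $j=b$ and divide the integral in \eqref{sign} by $(b+1)^b$. The factor $(1+\frac b{b+1}\theta)^b$ is at most $1$ on $[-1,0]$ and at least $(3/2)^b$ on $[1,a_+]$. So \eqref{sign} holds for all large $b$.

Choose $b\ge2$ and an even $j\le b$ satisfying \eqref{sign}. Let $q=u_0^2+\dots+u_b^2$ and $M=M(q^{j/2})$. Proposition \ref{twist} and Theorem \ref{twostep} (3) give assertion (2) and the K-instability of $M$.

The semisimple group $\hat G=G\times SO_{b+1}$ acts on $M$, and $M$ contains $F\times(\mathbb P^b\setminus\{q=0\})$ as a $\hat G$-stable open set. The second factor is a symmetric space of rank one with one spherical root. So $M$ is $\hat G$-spherical of rank two, with two spherical roots, one of which is $\gamma$.

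Consequently $\mathcal V\cap(-\mathcal V)=0$, and $M$ has no non-zero $\hat G$-invariant holomorphic vector field. The Futaki invariant is a $\hat G$-invariant linear form on $H^0(M,T_M)$, so it vanishes. A soliton on $M$ would then be K\"ahler--Einstein, which is impossible because $M$ is K-unstable. This proves (1).

Finally, consider type $B_2$, where $\dim F=5$. In standard coordinates $\gamma=(1,0)$, $\kappa=(3,1)$ and $a_+=2$. Hence
$$\pi(\kappa-\theta\gamma)=4(2-\theta)(3-\theta)(4-\theta).$$
For $b=j=2$, one quarter of the integral in \eqref{sign} is
$$\int_{-1}^2\big(216\theta+54\theta^2-135\theta^3-5\theta^4+24\theta^5-4\theta^6\big)\,d\theta=\frac{3501}{28}>0.$$
So $M(q)$, which fibres over $\mathbb P^2$, is an example of dimension seven.
\end{proof}

\end{document}
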